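\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf A short proof of the blow-up rate for a non-scaling invariant semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
\partial_t^2u-\Delta u=|u|^{p-1}u\log^a(2+u^2)
\]
in any space dimension, for $a\in\R$ and subconformal $p>1$. Hamza and Zaag proved that, at a non-characteristic point, it has a Lyapunov functional in similarity variables and its solutions blow up at the rate of the associated ODE. We give a short proof of both theorems, with no preliminary polynomial bound and no blow-up criterion. One differential inequality, containing a free weight, shows that the supremum $M$ of the time averages of the rescaled local energy norms satisfies $M\le K\exp(C(\log M)^{2/3})$.
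\end{abstract}

\section{Introduction}

\subsection{Motivation of the problem}

Our subject is the blow-up of real-valued solutions of
\begin{equation}\label{gen}
\partial_t^2u=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u\log^a(2+u^2),\qquad x\in\R^N,\ t\ge0,
\end{equation}
with data in the uniformly local space $H^1_{loc,u}\times L^2_{loc,u}(\R^N)$. Here $N\ge1$, $a\in\R$, and the exponent is subconformal:
\begin{equation}\label{subc}
p>1,\qquad (N-1)(p-1)<4 .
\end{equation}
A blow-up solution is defined on its maximal influence domain $\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see \cite{Al}). Locally in this domain, $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$. A point $x_0$ is called non-characteristic when, for some $\delta_0\in(0,1)$ and $t_0\in[0,T(x_0))$, the domain contains
\begin{equation}\label{nonchar}
\{(x,t)\;:\;t_0\le t<T(x_0)-\delta_0|x-x_0|\}.
\end{equation}

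For $a=0$, Merle and Zaag \cite{MZ03,MZ05} showed that $u$ grows at such a point like the blow-up solution of $u''=f(u)$. Their starting point was the Lyapunov functional of Antonini and Merle \cite{AM}; see \cite{KSV} for an approach in the original variables. For $a\ne0$ there is no scaling invariance, and the ODE rate is
\begin{equation}\label{psi}
\psi_T(t)=(T-t)^{-\frac2{p-1}}\big(-\log(T-t)\big)^{-\frac a{p-1}} .
\end{equation}
Hamza and Zaag constructed a Lyapunov functional and obtained this rate for \eqref{gen}, in \cite{HZ20} for $N=1$ and in \cite{HZ21} for all $N$.

Their proof goes through the Merle--Zaag scheme twice. A first functional, a blow-up criterion, space-time estimates and a covering give a polynomial bound on time averages in similarity variables. Interpolation and another covering turn it into a polynomial bound at each time. With that bound a second functional is shown to decrease, and all the steps are then repeated to reach the sharp rate. Later work also proceeds in several rounds: see Roy and Zaag \cite{RZ} for a $\log\log$ factor, and Hamza \cite{H26} for the conformal exponent with $a<0$. A direct construction, valid at characteristic points too, was recently given in \cite{HZ26} for $N=1$ and $a<0$, where the main error term has a favourable sign.

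In this paper we prove the two theorems of \cite{HZ21} in a single round, for all $N$ and both signs of $a$.

\subsection{Strategy of the proof}

Put
\[
k=\frac2{p-1},\qquad \alpha=k-\frac{N-1}2>0,\qquad \rho(y)=(1-|y|^2)^\alpha,
\]
\[
\phi(s)=e^{ks}s^{-\frac{ak}2},\qquad \kappa(s)=\frac{\phi'(s)}{\phi(s)}=k-\frac{ak}{2s},
\]
and write $B_R=B(0,R)$, $B=B_1$. For $0<T_1\le T(x_1)$, the similarity variables of \cite{HZ20} are
\begin{equation}\label{scaling}
\tau=T_1-t=e^{-s},\qquad y=\frac{x-x_1}{\tau},\qquad u(x,t)=\phi(s)\,w_{x_1,T_1}(y,s).
\end{equation}
Note that $\phi(s)=\psi_{T_1}(t)$, and that $w=w_{x_1,T_1}$ satisfies
\begin{equation}\label{dict}
\nabla w=\frac{\tau\nabla u}\phi,\qquad v:=\partial_sw+y\cdot\nabla w+\kappa w=\frac{\tau\partial_tu}\phi .
\end{equation}
With $F(u)=\int_0^uf$, the rescaled potential and nonlinearity are
\begin{equation}\label{defG}
G(z,s)=\frac{e^{-2s}}{\phi^{2}}F(\phi z),\qquad g(z,s)=\partial_zG(z,s)=|z|^{p-1}z\Big(\frac{\log(2+\phi^2z^2)}s\Big)^a .
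\end{equation}
Equation \eqref{gen} reads $(\partial_s+y\cdot\nabla+\kappa+1)v=\Delta w+g(w,s)$. Since $N+2\alpha=2k+1$, for $y\in B$ this is
\begin{equation}\label{A}
\begin{split}
\partial_s^2w={}&\frac1\rho\dv\big(\rho\nabla w-\rho(y\cdot\nabla w)y\big)-k(k+1)w+g(w,s)\\
&-(2k+1)\partial_sw-2y\cdot\nabla\partial_sw+P,
\end{split}
\end{equation}
where
\[
P=\frac{ak}s(\partial_sw+y\cdot\nabla w)+\gamma(s)w,\qquad \gamma=k(k+1)-\kappa(\kappa+1)-\kappa'=O(1/s).
\]
We work with the following functions of $s$:
\begin{align*}
E&=\int_B\Big(\frac12(\partial_sw)^2+\frac12\big(|\nabla w|^2-(y\cdot\nabla w)^2\big)+\frac{k(k+1)}2w^2-G(w,s)\Big)\rho\dy,\\
E^+&=E+2\int_BG(w,s)\rho\dy,\qquad J=\int_Bw\,\partial_sw\,\rho\dy,\qquad D=\int_B\frac{(\partial_sw)^2\rho}{1-|y|^2}\dy .
\end{align*}
Thus $E$ is the energy, $E^+$ is the energy with every term counted positively, and $D$ is the dissipation.

The obstacle to the monotonicity of $E$ is $\partial_sG$. Its size is about $s^{-2}\log(s+|w|)\,G$, and $E^+$ does not control the logarithm. We do not estimate this logarithm beforehand. Instead, we use three observations.
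\begin{itemize}
\item The functional $E-\mu J$ obeys one and the same differential inequality for a large class of weights $\mu(s)$. This inequality bounds $\int\mu E^+\ds$, at the price of a factor $\exp(C\int\mu\ds)$. Adding a bump to $\mu$ near $s=\sigma$ therefore bounds $\int_\sigma^{\sigma+1}E^+\ds$ directly.
\item Let $M$ be the supremum of these averages over all $\sigma$ and all $(x_1,T_1)$ in a cone lying strictly under the blow-up graph. Then $M$ is finite, and it controls $w$ in $H^1$ of space-time. Now \eqref{subc} says that $p+1$ is Sobolev subcritical in $N+1$ variables. So $M$ controls a power of $w$ higher than $p+1$, and no estimate at fixed time is needed for this.
\item Consequently $\log|w|$ may be replaced by $\log M$. The resulting error is absorbed by a weight with $\int\mu\ds\le C(\log M)^{2/3}$. Hence $M\le K\exp(C(\log M)^{2/3})$, which bounds $M$.
\end{itemize}
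In this way the sharp bound comes first, and the Lyapunov functional follows by taking $\mu=s^{-3/2}$.

What is new is the freedom in $\mu$ and the closed inequality for $M$. The other tools come from earlier work. Corrections of $E$ by particular decaying multiples of $J$ are due to Hamza and Zaag \cite{HZ12,HZ20,HZ21} and to Hamza and Saidi \cite{HS}. Lowering the vertex to make the energy vanish at infinity is the idea behind the blow-up criterion of \cite{AM}; see also \cite{HZ26}. The Hardy inequality, the covering by cones and the removal of time averages by interpolation come from \cite{MZ03,MZ05}. For $N=1$, the space-time Sobolev embedding is used in \cite{HZ20}. Closing an estimate in spite of a logarithmic loss is in the spirit of Brezis and Gallouet \cite{BG}. We prove all these tools in the form in which we use them.

\subsection{Statement of the results}

Let $u$ be a blow-up solution of \eqref{gen}, with $p$ satisfying \eqref{subc}, and let $x_0$ be a non-characteristic point. Let $S=S(N,p,a)$ be the constant of Lemma \ref{key} below. We fix any $t_1$ such that
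\begin{equation}\label{deft1}
t_0\le t_1<T(x_0),\qquad T(x_0)-t_1\le e^{-S},
\end{equation}
and we put
\[
\delta=\frac{1+\delta_0}2,\qquad \Omega_t=B\Big(x_0,\frac{T(x_0)-t}\delta\Big).
\]
Constants denoted by $C$ depend only on $N,p,a$. Those denoted by $K$ may also depend on $\delta_0$, on $T(x_0)-t_1$ and on an upper bound for $\|(u,\partial_tu)(t_1)\|_{H^1\times L^2(\Omega_{t_1})}$. This norm is finite because $\delta>\delta_0$. Both kinds of constants can change from one occurrence to the next.

The functional of \cite{HZ21} is
\begin{equation}\label{defL}
L(w(s),s)=\exp\Big(\frac{p+3}{\sqrt s}\Big)\big(E-s^{-\frac32}J\big)+\theta s^{-\frac34}.
\end{equation}

\begin{thm}[Lyapunov functional]\label{t1}
If $\theta$ is large enough, then for all $T_0\in(t_1,T(x_0)]$ and $s\ge-\log(T_0-t_1)$, the function $w=w_{x_0,T_0}$ satisfies
\[
L(w(s+1),s+1)-L(w(s),s)\le-\alpha\int_s^{s+1}\!\!\int_B(\partial_sw)^2\frac{\rho}{1-|y|^2}\dy\ds' .
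\]
\end{thm}

\begin{thm}[Blow-up rate]\label{t2}
There is $\varepsilon_0=\varepsilon_0(N,p,a)>0$ such that:

\noindent{\rm i)} for all $s\ge-\log(T(x_0)-t_1)$, the function $w=w_{x_0,T(x_0)}$ satisfies
\[
\varepsilon_0\le\|w(s)\|_{H^1(B)}+\|\partial_sw(s)\|_{L^2(B)}\le K;
\]
{\rm ii)} for all $t\in[t_1,T(x_0))$, with $\tau=T(x_0)-t$,
\[
\varepsilon_0\le\frac{\|u(t)\|_{L^2(B(x_0,\tau))}+\tau\|\partial_tu(t)\|_{L^2(B(x_0,\tau))}+\tau\|\nabla u(t)\|_{L^2(B(x_0,\tau))}}{\tau^{N/2}\,\psi_{T(x_0)}(t)}\le K .
\]
\end{thm}

\begin{nb}
These are Theorems 1 and 2 of \cite{HZ21}. To recover the formulation of the second one, take $\widehat S_2=\max(S,-\log(T(x_0)-t_0))$ and $T(x_0)-t_1=\min(e^{-\widehat S_2},T(x_0)/4)$. The ball $\Omega_{t_1}$ is contained in the one on which the data are measured there.
\end{nb}

\begin{nb}\label{cauchy}
Besides the Sobolev and trace embeddings, we use without proof only the standard Cauchy theory, which already underlies the definition of $T(x)$ (see \cite{GV,SS}). We need it in the following form. Let $q>2$ with $(N-1)(q-2)<4$, and let $\tilde f\in C^1(\R)$ satisfy $\tilde f(0)=0$ and $|\tilde f'(z)|\le C_0(1+|z|^{q-2})$. Then $\partial_t^2U=\Delta U+\tilde f(U)$ is locally well posed in $H^1\times L^2(\R^N)$, with finite speed of propagation and local conservation of energy and momentum. Moreover, there is $\eta=\eta(N,q,C_0)>0$ such that data of norm at most $\eta$ give a solution on the time interval $[0,2]$.
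\end{nb}

Section \ref{sec2} establishes the upper bound, and Section \ref{sec3} deduces the two theorems. The pointwise estimates on the nonlinearity are in the appendix. Using \eqref{subc}, we fix from now on an exponent $q=q(N,p)$ with
\begin{equation}\label{defq}
q>p+1,\qquad (N-1)(q-2)<4 .
\end{equation}
Then $H^1$ embeds in $L^q$ on bounded Lipschitz domains of $\R^{N+1}$, and of $\R^N$.

\section{A uniform bound for the $H^1\times L^2(B)$ norm of solutions of equation \eqref{A}}\label{sec2}

The goal of this section is the following estimate.

\begin{prop}\label{prop}
For all $T_0\in(t_1,T(x_0)]$ and $s\ge-\log(T_0-t_1)$, the function $w=w_{x_0,T_0}$ satisfies
\[
\|w(s)\|_{H^1(B)}+\|\partial_sw(s)\|_{L^2(B)}\le K .
\]
\end{prop}

Given $T_0\in(t_1,T(x_0)]$, we call $(x_1,T_1)$ a \emph{vertex} if
\begin{equation}\label{vertex}
t_1<T_1\le T_0-\delta|x_1-x_0| ,
\end{equation}
and we then write $w=w_{x_1,T_1}$ and $s_1=-\log(T_1-t_1)\ge S$. Put $R=\delta^{-1/2}$, so that $1<R<2$ and $\delta R<1$. By \eqref{nonchar}, $(w,\partial_sw)$ is continuous from $[s_1,\infty)$ to $H^1\times L^2(B_R)$. We stress that $C$ and $K$ never depend on $T_0$ or on the vertex.

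The proof has three steps. Step 1 gives the differential inequality, Step 2 bounds the time averages, and Step 3 passes to fixed times.

\bigskip
\noindent{\bf Step 1: A differential inequality with a free weight}

\begin{lem}\label{key}
There are $\mu_0\in(0,1/e]$ and $S\ge1/\mu_0$, depending only on $N,p,a$, with the following property. Let $\ell\ge1$, and let $\mu$ be a Lipschitz function on $[S,\infty)$ such that
\begin{equation}\label{mu}
\min(\mu_0,\ell s^{-\frac32})\le\mu\le\mu_0,\qquad|\mu'|\le\mu .
\end{equation}
Then, for every vertex, $H=E-\mu J$ is locally absolutely continuous on $[s_1,\infty)$, and almost everywhere
\begin{equation}\label{main}
H'-\frac{p+3}2\mu H\le-\alpha D-\frac{p-1}4\mu E^++\frac C{s^2}\Big(1+e^{-\ell}\int_B|w|^q\dy\Big).
\end{equation}
The constant $C$ does not depend on $\ell$ or $\mu$.
\end{lem}

\begin{proof}
We start from the identity
\begin{equation}\label{div}
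\dv(\rho y)=(2k+1)\rho-\frac{2\alpha\rho}{1-|y|^2}.
\end{equation}
Multiplying it by $w^2$ and integrating, we find
\[
2\alpha\int_B\frac{w^2\rho}{1-|y|^2}\dy=\int_B\big((2k+1)w^2+2w\,y\cdot\nabla w\big)\rho\dy .
\]
Since $(1-|y|^2)|\nabla w|^2\le|\nabla w|^2-(y\cdot\nabla w)^2$, Young's inequality gives the Hardy inequality
\begin{equation}\label{hardy}
\int_B\Big(\frac{w^2}{1-|y|^2}+(1-|y|^2)|\nabla w|^2\Big)\rho\dy\le CE^+,
\end{equation}
first for smooth functions and then on $H^1(B)$ by density.

Next, we multiply \eqref{A} by $\rho\,\partial_sw$ and by $\rho w$, and we integrate by parts using \eqref{div}. With $Y=(2k+1)w+2y\cdot\nabla w-\frac{4\alpha w}{1-|y|^2}$, we obtain
\begin{align}
E'&=-2\alpha D+\int_B\big(P\,\partial_sw-(\partial_sG)(w,s)\big)\rho\dy,\label{dE}\\
J'+\frac{p+3}2E&=\frac{p-1}2E^++\int_B\big(2(\partial_sw)^2+wg-(p+1)G+Y\partial_sw+Pw\big)\rho\dy .\label{dJ}
\end{align}
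(To justify this at the energy level, test the local conservation laws, and the equation multiplied by $u$, with the Lipschitz weight $(\rho-\epsilon)_+$ in place of $\rho$. As $\epsilon\to0$, the only singular term in \eqref{dE} is the dissipation, which converges monotonically. Hence $D$ is locally integrable, and \eqref{dJ} follows from \eqref{hardy} by dominated convergence.)

By \eqref{hardy}, we have $\int_B(Y^2+s^2P^2)(1-|y|^2)\rho\dy\le CE^+$ and $|J|\le C\sqrt{DE^+}$. Put
\[
\nu=s^{-2}\min(s,\ell+\log s)\ge s^{-2}.
\]
The Cauchy--Schwarz inequality, \eqref{hardy}, and the pointwise bounds \eqref{g2} and \eqref{g3} yield
\begin{align*}
E'&\le-2\alpha D+\frac Cs\sqrt{DE^+}+C\nu E^++\frac C{s^2}\Big(1+e^{-\ell}\int_B|w|^q\dy\Big),\\
J'+\frac{p+3}2E&\ge\frac{p-1}2E^+-C\sqrt{DE^+}-\frac CsE^+-\frac C{s^2}.
\end{align*}
We insert these estimates in
\[
H'-\frac{p+3}2\mu H=E'-\mu\Big(J'+\frac{p+3}2E\Big)+\Big(\frac{p+3}2\mu^2-\mu'\Big)J .
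\]
Since $C(\mu+\frac1s)\sqrt{DE^+}+\frac{C\mu}sE^+\le\alpha D+C(\mu^2+\nu)E^+$, we get
\[
H'-\frac{p+3}2\mu H\le-\alpha D-\Big(\frac{p-1}2-C\mu-C\frac\nu\mu\Big)\mu E^++\frac C{s^2}\Big(1+e^{-\ell}\int_B|w|^q\dy\Big),
\]
where $C$ is independent of $\mu_0$. By \eqref{mu}, whatever the value of $\ell\ge1$,
\[
\frac\nu\mu\le\max\Big(\frac1{\mu_0s},\frac{1+\log s}{\sqrt s}\Big).
\]
Choosing first $\mu_0$ small and then $S$ large, we obtain \eqref{main}.
\end{proof}

\medskip
\noindent{\bf Step 2: Control of the time averages}

\medskip
Assume that $T_0<T(x_0)$, and define
\[
M=e+\sup\Big\{\int_\sigma^{\sigma+1}E^+\ds\;:\;(x_1,T_1)\text{ is a vertex},\ \sigma\ge s_1\Big\}.
\]
We first check that $M$ is finite. Let $r=\frac{2N}{N-1}$, with $r=\infty$ if $N=1$, and let
\[
A(t)=\int_{\Omega_t}\big((\partial_tu)^2+|\nabla u|^2+F(u)\big)\dx+\|u(t)\|_{L^r(\Omega_t)}^2 .
\]
By the Sobolev embedding, $A(t_1)\le K$. Moreover, $A$ is bounded on $[t_1,T_0]$, because the corresponding slices lie in a compact subset of the domain of $u$. For a vertex we have $B(x_1,\tau)\subset\Omega_t$, and H\"older's inequality gives $\int_{B(x_1,\tau)}u^2\dx\le C\tau A(t)$. Hence, by \eqref{dict} and \eqref{defG},
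\[
E^+(s)\le C\tau^{1-N}\phi^{-2}A(t)=Ce^{-2\alpha s}s^{ak}A(t).
\]
It follows that
\begin{equation}\label{soft}
M<\infty,\qquad\text{and, for every vertex,}\qquad E^+(s_1)\le K,\qquad\lim_{s\to\infty}E^+(s)=0 .
\end{equation}

A covering shows that $M$ also controls norms without weight.

\begin{lem}\label{cover}
For every vertex and every $\sigma\ge s_1$,
\[
\|w\|_{H^1(B_R\times(\sigma,\sigma+1))}^2\le KM,\qquad\int_\sigma^{\sigma+1}\!\!\int_{B_R}|w|^q\dy\ds\le KM^{q/2}.
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points $(x,t)$ corresponding to $B_R\times[\sigma,\sigma+1]$ under \eqref{scaling}, and let $h=(1-\delta R)e^{-\sigma-1}$. If $(\bar x,\bar t)\in\Sigma$, then $\bar t\ge t_1$ and
\[
\bar t+h+\delta|\bar x-x_1|\le\bar t+(1-\delta R)(T_1-\bar t)+\delta R(T_1-\bar t)=T_1 .
\]
By the triangle inequality, $(\bar x,\bar t+h)$ is again a vertex. In its similarity variables, the cylinder $Z=B(\bar x,h/4)\times[\bar t,\bar t+h/2]$ lies in $\{|y|\le\frac12,\ 0\le s+\log h\le1\}$, where the weights in $E^+$ are bounded from below. Thus \eqref{dict} and the definition of $M$ give
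\[
\iint_Z\big(u^2+h^2|\nabla u|^2+h^2(\partial_tu)^2\big)\dx\,\mathrm dt\le CMh^{N+1}\phi(-\log h)^2 .
\]
Cut $\Sigma$ into time layers of height at most $h/2$, and cover the bottom of each layer by balls of radius $h/4$ centred in it. The slices of $\Sigma$ shrink as $t$ increases, so the corresponding cylinders cover $\Sigma$. The number of cylinders needed depends only on $N$ and $\delta$. On $\Sigma$, the quantities $T_1-t$ and $\phi(s)$ are comparable to $h$ and $\phi(-\log h)$, because $\phi'/\phi$ is bounded. Summing over the cylinders and using \eqref{dict} again gives the first estimate. The second follows from the Sobolev embedding in $N+1$ variables.
\end{proof}

We can now close the estimate.

\begin{lem}\label{Mbound}
We have $M\le K$.
\end{lem}

\begin{proof}
Fix a vertex and $\sigma\ge s_1$. We apply Lemma \ref{key} with
\[
\ell=\frac q2\log M,\qquad\mu(s)=\min\big(\mu_0,\ \ell s^{-\frac32}+e^{-|s-\sigma|}\big).
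\]
This weight satisfies \eqref{mu}, it equals $\mu_0$ on $[\sigma,\sigma+1]$, and
\[
\int_S^\infty\mu\ds\le\int_0^\infty\min(1,\ell s^{-\frac32})\ds+2=3\ell^{\frac23}+2 .
\]
Multiply \eqref{main} by $m(s)=\exp\big(-\frac{p+3}2\int_{s_1}^s\mu\big)\le1$ and integrate over $[s_1,\infty)$. Since $|H|\le CE^+$, we know from \eqref{soft} that $H(s_1)\le K$ and that $H(s)\to0$ as $s\to\infty$. Therefore
\[
\frac{p-1}4\int_{s_1}^\infty m\mu E^+\ds\le K+C\int_{s_1}^\infty\Big(1+M^{-q/2}\int_B|w|^q\dy\Big)\frac{\mathrm ds}{s^2}\le K,
\]
where we used Lemma \ref{cover} on each interval $[s_1+j,s_1+j+1]$, $j=0,1,\dots$ As $m\ge\exp(-C\ell^{2/3})$, we get $\int_\sigma^{\sigma+1}E^+\ds\le K\exp(C\ell^{2/3})$. Taking the supremum over the vertices and over $\sigma$, we arrive at
\[
M\le K\exp\big(C(\log M)^{\frac23}\big)\le KM^{\frac12}.
\]
Since $M$ is finite, the lemma follows.
\end{proof}

\medskip
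\noindent{\bf Step 3: Control at fixed time}

\begin{proof}[Proof of Proposition \ref{prop}]
Assume first that $T_0<T(x_0)$. Let $w=w_{x_0,T_0}$ and $\sigma\ge-\log(T_0-t_1)$. By Lemmas \ref{cover} and \ref{Mbound},
\begin{equation}\label{st}
\int_\sigma^{\sigma+1}\!\!\int_{B_R}\big(w^2+|\nabla w|^2+(\partial_sw)^2+|w|^q\big)\dy\ds\le K .
\end{equation}
Fix $\chi\in C_c^\infty(B_R)$ with $\chi=1$ on $B$, and set
\[
\mathfrak e=\frac12v^2+\frac12|\nabla w|^2-G(w,s),\qquad I(s)=\int\chi^2\mathfrak e\dy .
\]
The function $\mathfrak e$ is the energy density of $u$ multiplied by $\tau^2\phi^{-2}$. The local conservation of energy thus reads $(\partial_s+y\cdot\nabla+2+2\kappa)\mathfrak e=\dv(v\nabla w)$, so that
\[
I'=(N-2-2\kappa)I+\int\nabla(\chi^2)\cdot(\mathfrak e\,y-v\nabla w)\dy .
\]
By \eqref{st} and \eqref{g1}, $|I(\sigma)|\le\int_\sigma^{\sigma+1}(|I|+|I'|)\ds\le K$.

It remains to bound the potential term at time $\sigma$. By \eqref{defq}, we can fix $b>\max(1,N/2)$ with $(q-2)b\le r=\frac{2N}{N-1}$. By \eqref{st} and the trace theorem on $B_R\times(\sigma,\sigma+1)$,
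\[
\int_{B_R}\big(w(\sigma)^2+|w(\sigma)|^{(q-2)b}\big)\dy\le K .
\]
Let $b'$ be the conjugate exponent of $b$. Since $b>\max(1,N/2)$, the embedding of $H^1(B_R)$ in $L^{2b'}(B_R)$ is compact. Hence $\|\cdot\|_{L^{2b'}}^2\le\epsilon\|\nabla\cdot\|_{L^2}^2+K_\epsilon\|\cdot\|_{L^2}^2$ for every $\epsilon>0$. With \eqref{g1} and H\"older's inequality, we obtain at time $\sigma$
\[
\int\chi^2G\dy\le K+C\int(\chi w)^2|w|^{q-2}\dy\le K+K\|\chi w\|_{L^{2b'}}^2\le K+\frac14\int\chi^2|\nabla w|^2\dy .
\]
Together with $I(\sigma)\le K$, this gives $\int_B(w^2+|\nabla w|^2+v^2)\dy\le K$ at time $\sigma$, which is the desired bound.

By \eqref{dict}, we have proved that, for $t_1\le t<T_0<T(x_0)$ and $\tau=T_0-t$,
\[
\int_{B(x_0,\tau)}\big(u^2+\tau^2|\nabla u|^2+\tau^2(\partial_tu)^2\big)\dx\le K\tau^N\psi_{T_0}(t)^2 .
\]
Since $K$ is independent of $T_0$, we may let $T_0\uparrow T(x_0)$ with $t$ fixed. This settles the case $T_0=T(x_0)$.
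\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}\label{sec3}

\subsection{A Lyapunov functional}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{prop} and the Sobolev embedding, $\int_B|w|^q\dy\le K$. Lemma \ref{key}, with $\ell=1$ and $\mu=s^{-3/2}$, then gives
\[
\frac{\mathrm d}{\mathrm ds}L(w(s),s)=\exp\Big(\frac{p+3}{\sqrt s}\Big)\Big(H'-\frac{p+3}2\mu H\Big)-\frac{3\theta}{4s^{7/4}}\le-\alpha D+\frac K{s^2}-\frac{3\theta}{4s^{7/4}} .
\]
For $\theta\ge\frac43K$, the right-hand side is at most $-\alpha D$. It remains to integrate over $[s,s+1]$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $w=w_{x_0,T(x_0)}$. By \eqref{dict}, the quotient in ii) equals
\[
X(s)=\|w(s)\|_{L^2(B)}+\|v(s)\|_{L^2(B)}+\|\nabla w(s)\|_{L^2(B)},
\]
and this is comparable to the norm in i), up to constants $C$. The upper bounds are therefore contained in Proposition \ref{prop}.

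For the lower bounds we use the small data argument of \cite{MZ05}, which Roy and Zaag \cite{RZ} extended to equations without scaling invariance. Fix $t\in[t_1,T(x_0))$ and let $\tau=T(x_0)-t=e^{-s}$. The function
\[
U(y,\zeta)=\phi(s)^{-1}u(x_0+\tau y,t+\tau\zeta)
\]
solves $\partial_\zeta^2U=\Delta U+g(U,s)$, in which $s$ is now a fixed parameter. Its data at $\zeta=0$ are $(w(s),v(s))\in H^1\times L^2(B_R)$. By \eqref{g1}, Remark \ref{cauchy} applies to $\tilde f=g(\cdot,s)$, with $\eta$ depending only on $N,p,a$.

Suppose that $X(s)<\varepsilon_0$. Then the data still have norm less than $\varepsilon_0$ on $B_{R'}$, for some $R'\in(1,R)$. Their restriction to $B_{R'}$ has an extension to $\R^N$ of norm at most $C\varepsilon_0$. If $C\varepsilon_0\le\eta$, the corresponding solution exists for $0\le\zeta\le2$. By the finite speed of propagation, it continues $u$ to the backward light cone with vertex $(x_0,t+R'\tau)$. Since $t+R'\tau>T(x_0)$, this contradicts the maximality of the influence domain. Hence $X(s)\ge\eta/C$, and Theorem \ref{t2} is proved. \qed

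\appendix
\section{An elementary lemma}

\begin{lem}
Let $g$, $G$ be given by \eqref{defG}, and $q$ by \eqref{defq}. There is $S_0=S_0(p,a)$ such that, for all $s\ge S_0$, $z\in\R$ and $\ell\ge1$,
\begin{gather}
|\partial_zg|\le C(1+|z|^{q-2}),\qquad0\le G\le C(z^2+|z|^q),\label{g1}\\
|zg-(p+1)G|\le\frac CsG+\frac C{s^2},\label{g2}\\
|\partial_sG|\le\frac C{s^2}\Big(\min(s,\ell+\log s)\,G+1+e^{-\ell}|z|^q\Big).\label{g3}
\end{gather}
\end{lem}

\begin{proof}
By symmetry we may take $z>0$. Put $\varepsilon=\frac12(q-p-1)$, $\lambda=\log(2+\phi^2z^2)$ and $\omega=\phi^2z^2/(2+\phi^2z^2)$. Then $g=z^p(\lambda/s)^a$, and
\begin{equation}\label{logder}
z\partial_zg-pg=\frac{2a\omega}\lambda\,g,\qquad\partial_sg=a\,\frac{2s\kappa\omega-\lambda}{s\lambda}\,g .
\end{equation}
Both factors in front of $g$ are bounded, because $\lambda\ge\log2$.

We have $\log(2+\xi\xi')\le C\log(2+\xi)\log(2+\xi')$ for $\xi,\xi'\ge0$, and $\log(2+\phi^2)$ is comparable to $s$. Hence $(\lambda/s)^{\pm1}\le C\log(2+z^{\pm2})$, and so
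\begin{equation}\label{growth}
g\le C(z+z^{p+\varepsilon}),\qquad G\le C(z^2+z^{q-\varepsilon}).
\end{equation}
Together with \eqref{logder}, this gives \eqref{g1}.

If $z\ge1/s$ and $s$ is large, then $\phi^2z^2\ge e^{ks}$. In this range,
\[
\lambda\ge ks,\qquad2s\kappa\omega=2ks+O(1),\qquad\lambda=2ks+O(\log(s+z)),
\]
and \eqref{logder} gives
\[
|z\partial_zg-pg|\le\frac Cs\,g,\qquad|\partial_sg|\le\frac C{s^2}\min\big(s,\log(s+z)\big)\,g .
\]
If $z\le1/s$, both left-hand sides are at most $Cg\le Cz$, so their integrals over $[0,1/s]$ are at most $C/s^2$. Integrating from $0$ to $z$, we obtain \eqref{g2} and
\[
|\partial_sG|\le\frac C{s^2}\Big(\min\big(s,\log(s+z)\big)\,G+1\Big).
\]
Finally, $\log\xi\le\ell+e^{-\ell}\xi$ for all $\xi>0$. With $\xi=(1+z)^\varepsilon$, this yields
\[
\min\big(s,\log(s+z)\big)\le C\min(s,\ell+\log s)+Ce^{-\ell}(1+z)^\varepsilon .
\]
Since $(1+z)^\varepsilon G\le C(1+z^q)$ by \eqref{growth}, estimate \eqref{g3} follows.
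\end{proof}

\end{document}
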